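# Exact threshold laws for three-body recombination from all $J=0$ continuum channels of three bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold law for three-body recombination is derived for every $J=0$ continuum channel of three identical bosons. The pair potential decays exponentially and may support any number of bound states. The exponent is set by the lowest pair angular momentum $\ell$ in the incident channel, and not by its grand angular momentum $\lambda$. The $E^1$ law previously proposed for all excited channels holds for exactly one channel at each allowed $\lambda>0$. All the others obey $E^{2\ell+2}$, beginning with an $E^6$ law at $\lambda=12$. Relative to the lowest channel, every leading coefficient is found in closed form in terms of two-body scattering parameters. The branching ratios of any two incident channels differ by $O(E^{3/2-\epsilon})$, and Wigner's exponents reappear as bounds on the eigenchannels of the recombination matrix.

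## I. INTRODUCTION

When three free atoms collide, two of them can bind while the third carries away the excess energy. This process limits the lifetime of ultracold gases, and its low-energy behavior is usually read off the centrifugal barrier of the incident hyperspherical channel. A channel with grand angular momentum $\lambda$ then has a rate $K_3\propto E^\lambda$ [1].

Wang, D'Incao and Greene [2] found that this rule fails for excited channels. They computed the partial rates $K_3^{(f\leftarrow i)}$ into final channels $f$ for three bosons with $J=0$. The channels $\lambda=4$ and $6$ followed $E^1$, and their branching ratios
$$r_3^{(f\leftarrow i)}=K_3^{(f\leftarrow i)}\Big/\sum_{f'}K_3^{(f'\leftarrow i)}$$
matched those of the lowest channel, $i=1$. A second-order Born argument led them to propose both properties for every $i>1$. It gave neither coefficients nor error bounds.

The closest analytic result is much older. Gribov [3] showed that the amplitude for producing three slow particles contains a term linear in the pair momenta, fixed by the scattering lengths. This expansion was later carried a few orders further [4]. Related work includes Tan's large-distance expansions of zero-energy three-boson wave functions [5] and production amplitudes for contact interactions [6]. A rigorous theory of two-cluster thresholds is given in Ref. [7]. To my knowledge, none of these determines the threshold law of a general incident channel.

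The present paper determines it from the three-body Schrödinger equation, with no truncation of channels and with bounded remainders. For channels that contain an $s$-wave pair, the $E^1$ law is confirmed, and its coefficient is the projection of Gribov's term. The main new result concerns all remaining channels. Their amplitudes first appear at sixth or higher order in the momentum, so the law proposed in Ref. [2] fails for them. The equality of branching ratios nevertheless survives.

Section II defines the channels and states two estimates. Section III gives the rates, and Section IV derives them by isolating the dominant pathways. Section V summarizes. The estimates are proved in Appendix A.

## II. METHOD

Set $\hbar$ and the atomic mass equal to one, and write $E=k^2$. With $\mathbf x=\mathbf r_1-\mathbf r_2$, $\mathbf y=(2\mathbf r_3-\mathbf r_1-\mathbf r_2)/\sqrt3$ and $X=(\mathbf x,\mathbf y)$, the Hamiltonian is
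$$H=-\Delta_X+\sum_\alpha v(x_\alpha).\tag{1}$$
The three pair distances are $x_\alpha=R\sin\omega_\alpha$, where $R=|X|$. A missing pair index means the pair (12). Three assumptions are made.

1. The real potential $v(r)$ extends analytically to a sector $|\arg r|<\theta_0$, where $|v|\le Ce^{-c|r|}$. The $\mathrm{sech}^2$ model of Ref. [2] is an example.
2. The pair has no zero-energy bound state or resonance. The parameters $a_\ell$ in $\tan\delta_\ell(q)\simeq-a_\ell q^{2\ell+1}$ are then finite, and $a=a_0$.
3. No three-body state lies exactly at threshold. This is made precise below Eq. (5).

Constants $C$ and $c$ are positive and independent of $k$, which is always taken small. Brackets $\langle\cdot\rangle$ denote the average over the unit sphere in six dimensions.

### A. Incident channels

A $J=0$ hyperangular function depends only on $\zeta=(y^2-x^2+2i\,\mathbf x\cdot\mathbf y)/R^2$, which covers the unit disk with uniform measure. The harmonics of degree $\lambda$ are the Zernike functions [8]
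$$Z_{\lambda/2}^{|M|}(|\zeta|)\,e^{iM\arg\zeta},\qquad M=-\tfrac\lambda2,-\tfrac\lambda2+2,\dots,\tfrac\lambda2 .$$
They obey $Z(1)=1$ and have mean square $2/\nu$, where $\nu=\lambda+2$.

Permutations rotate $\zeta$ by $120^\circ$ or conjugate it. A bosonic harmonic therefore contains only multiples of three, with coefficients $c_M=c_{-M}$. The allowed $M$ form a symmetric grid of spacing 6 with
$$N=\begin{cases}2\lfloor\lambda/12\rfloor+1,&\lambda\equiv0\pmod4,\\ 2\lfloor(\lambda+6)/12\rfloor,&\lambda\equiv2\pmod 4\end{cases}\tag{2}$$
points. Let $p_\ell(M)$ be the monic orthogonal polynomials on this grid, the discrete Chebyshev polynomials. The choices $c_M\propto p_\ell(M)$, with $\ell$ even and $\ell<N$, give a real basis $Y_i=Y_{\lambda\ell}$, normalized by $\langle Y_iY_j\rangle=\delta_{ij}$. The channels are numbered by increasing $\lambda$, so $Y_1=1$. Equation (2) shows that $\lambda=2$ is absent and that $\lambda\ge6\ell$.

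The label $\ell$ is the lowest pair angular momentum in $Y_{\lambda\ell}$. To see this, note that a nonzero $j$-wave component of a harmonic vanishes exactly as $\omega^jP_j(\hat{\mathbf x}\cdot\hat{\mathbf y})$ when $\omega\to0$. For $\hat{\mathbf x}=\hat{\mathbf y}$ the harmonic equals $\sum_Mc_Me^{2iM\omega}$. This sum vanishes to order exactly $\ell$, because $p_\ell$ is orthogonal to all lower powers of $M$.

The known norm of $p_\ell$,
$$\sum_Mp_\ell^2=\frac{6^{2\ell}(\ell!)^4(N+\ell)!}{(2\ell)!\,(2\ell+1)!\,(N-\ell-1)!},$$
then gives, with a choice of sign,
$$Y_{\lambda\ell}=b_{\lambda\ell}\,\omega^\ell P_\ell+O(\omega^{\ell+1}),\qquad b_{\lambda\ell}=12^\ell\,\ell!\left[\frac{\nu\,(N+\ell)!}{2\,(2\ell)!\,(2\ell+1)!\,(N-\ell-1)!}\right]^{1/2}.\tag{3}$$
The $\ell=0$ members are the potential harmonics of Fabre de la Ripelle [9].

A pair wave $j$ shifts the adiabatic potentials at order $R^{-2j-3}$ [10]. Degenerate perturbation theory thus identifies the $Y_{\lambda\ell}$ with the large-$R$ limits of the adiabatic channels of Ref. [2], provided the $a_\ell$ are nonzero. This identification only interprets the labels and is not used in the proofs.

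### B. Recombination amplitudes

By time reversal, recombination into $f$ is determined by the breakup of the energy-normalized atom–dimer wave $\Phi_f$. We take as our starting point the standard complex-coordinate representation of this process [11,12]. Rotate $X\to e^{i\theta}X$ through a small fixed angle, and define
$$w(x)=e^{2i\theta}v(e^{i\theta}x),\qquad W=\sum_\alpha w(x_\alpha),\qquad \kappa=-ie^{i\theta}k .\tag{4}$$
The rotated outgoing wave $\chi_f$ is the decaying solution of
$$L\chi_f=s_f,\qquad L=-\Delta+W+\kappa^2 .\tag{5}$$
Here $s_f$ is the rotated form of $-(H-E)\Phi_f$. It is continuous in $k$ and obeys $|s_f|\le Ce^{-cR}$. Assumption 3 means that, at $k=0$, the equation $Lu=0$ has no nonzero bosonic $J=0$ solution vanishing at infinity.

The spectrum of the rotated pair Hamiltonian $h=-\Delta_x+w$ meets the real axis only in $[0,\infty)$ [12]. Its regular zero-energy solutions $\phi_\ell(x)\sim x^\ell$ satisfy
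$$\phi_0=1-\frac{\tilde a}x+O(e^{-cx}),\qquad\int_0^\infty x^{\ell+2}w\,\phi_\ell\,dx=[(2\ell+1)!!]^2\,\tilde a_\ell,\tag{6}$$
where $\tilde a_\ell=e^{-i(2\ell+1)\theta}a_\ell$. In particular, $\tilde a_\ell\kappa^{2\ell+1}=a_\ell(-ik)^{2\ell+1}$.

Let $\mathsf I$ and $\mathsf K$ denote modified Bessel functions, and put
$$\mathcal J_i(X)=\langle Y_i(\hat n)e^{\kappa\hat n\cdot X}\rangle=\frac{8\,\mathsf I_\nu(\kappa R)}{(\kappa R)^2}Y_i,\qquad \mathcal K_i(X)=\frac{\kappa^2\mathsf K_\nu(\kappa R)}{8\pi^3R^2}Y_i .\tag{7}$$
The free Green's function $G_0=(-\Delta+\kappa^2)^{-1}$ has the kernel $g(|X-X'|)$, with $g=\mathcal K_1$. For $R'<R$ this kernel equals $\sum\mathcal K_i(X)\mathcal J_i(X')$, summed over harmonics of all symmetries.

The outgoing amplitude of a wave $u=G_0\sigma$ and its channel components are
$$T[u](\hat n)=\int e^{\kappa\hat n\cdot X}\sigma\,dX,\qquad t_i[u]=\langle Y_iT[u]\rangle=\int\mathcal J_i\,\sigma\,dX .\tag{8}$$
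Along any direction with all $\omega_\alpha\neq0$, the ratio $u/g$ tends to $T[u]$ as $R\to\infty$. Writing $t_{fi}=t_i[\chi_f]$, one has $S_{fi}\propto k^2t_{fi}$ up to channel phases. Hence $K_3^{(f\leftarrow i)}\propto|t_{fi}|^2$, with a constant common to all channels.

### C. Two uniform estimates

The following weights interpolate between the regions $kR\ll1$ and $kR\gg1$:
$$\rho(R)=\Big(k+\frac1{1+R}\Big)^{-1},\qquad\Theta_\pm(R)=\frac{e^{\pm kR\sin\theta}}{(1+kR)^{5/2}},\qquad m_\gamma=\rho^{-\gamma}\Theta_- .$$
Standard Bessel bounds give
$$|\mathcal J_i|\le C(k\rho)^{\lambda_i}\Theta_+,\qquad |\mathcal K_i|\le Ck^{-\lambda_i}m_{\lambda_i+4}\quad(R\ge1).\tag{9}$$
Splitting the integral at $y=1/k$ gives, for $n\ne\beta-3$,
$$\int(k\rho)^n\rho^{-\beta}\,\Theta_+\Theta_-\,d^3y\le Ck^{\min(n,\beta-3)},\tag{10}$$
where the weights are evaluated at $y$.

Finally, let $d=1+\min_\alpha x_\alpha$ and $B=\sum_\alpha e^{-\mu x_\alpha}$. The fixed number $\mu>0$ is much smaller than the decay rates of $w$ and $s_f$.

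**Estimate I.** *Let $\gamma>3$ be a noninteger, let $|\sigma|\le m_\gamma B$, and put $u=G_0\sigma$. Then $t_i[u]=O(k^{\lambda_i})$ for $\lambda_i<\gamma-3$, and*
$$u=\sum_{\lambda_i<\gamma-3}t_i\mathcal K_i+O\big(m_\gamma\,(d^{-1}+k)\big)\qquad(R\ge1),\tag{11}$$
$$T[u]=\sum_{\lambda_i<\gamma-3}t_iY_i+O(k^{\gamma-3}).\tag{12}$$
*The remainders are uniform, and $\sigma$ need not have any symmetry.*

**Estimate II.** *Let $\gamma\ge7/2$ be a noninteger. Let $u$ be a bounded bosonic $J=0$ function with $|Lu|\le m_\gamma B$. If $t_i[u]=0$ for all $\lambda_i<\gamma-4$, then $|u|\le Cm_\gamma$.*

Thus removing the lowest outgoing channels makes the entire wave function decay faster, including in the regions where two atoms are close.

## III. THREE-BODY RECOMBINATION RATES

Each amplitude $t_{f1}$ has a finite limit at threshold. Fix a final channel for which this limit is nonzero, and let $0<\epsilon<1$ be arbitrary. The excited channels then obey
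$$\frac{K_3^{(f\leftarrow\lambda0)}}{K_3^{(f\leftarrow1)}}=C_{\lambda0}^2\,(ka)^2+O(k^{3-\epsilon}),\qquad\lambda>0,\tag{13}$$
$$\frac{K_3^{(f\leftarrow\lambda\ell)}}{K_3^{(f\leftarrow1)}}=C_{\lambda\ell}^2\,(a\,a_\ell)^2\,k^{4\ell+4}+O(k^{4\ell+5-\epsilon}),\qquad\ell=2,4,\dots\tag{14}$$
The coefficients depend neither on $f$ nor on the potential. With $b_{\lambda\ell}$ from Eq. (3),
$$C_{\lambda0}=\frac{96\,b_{\lambda0}}{\pi(\nu^2-1)(\nu^2-9)},\tag{15}$$
$$C_{\lambda\ell}=\frac{48\,(2\ell+1)!!\,(2\ell-1)!!}{\pi\,3^{(\ell+1)/2}}\;b_{\lambda\ell}\left[\frac{2\ell+2}{2\ell-1}Q_3-Q_1\right]\qquad(\ell\ge2),\tag{16}$$
where
$$Q_j=2^{2\ell+1}(2\ell+1)!\prod_{\substack{p\ \mathrm{odd}\\|p|\le2\ell+1}}\frac1{(\nu+p)^2-j^2}.\tag{17}$$

Since $\nu\ge6\ell+2$, one has $Q_3>Q_1>0$. Every coefficient is therefore strictly positive, and the exponents are exact whenever $a$ and $a_\ell$ are nonzero. Table I lists some cases.

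**Table I.** Threshold laws for selected incident channels. The decimals are values of Eqs. (15) and (16).

| $(\lambda,\ell)$ | Wigner | Ref. [2] | Present | Rate relative to $i=1$ |
|---|---|---|---|---|
| $(4,0)$ | $E^4$ | $E$ | $E$ | $3.14\times10^{-3}\,(ka)^2$ |
| $(6,0)$ | $E^6$ | $E$ | $E$ | $6.22\times10^{-4}\,(ka)^2$ |
| $(12,0)$ | $E^{12}$ | $E$ | $E$ | $1.47\times10^{-5}\,(ka)^2$ |
| $(12,2)$ | $E^{12}$ | $E$ | $E^6$ | $1.33\times10^{-11}\,(aa_2)^2k^{12}$ |

The first five channels all have $\ell=0$, so the exponents agree with the numerical results of Ref. [2]. At large $\lambda$, however, only one of roughly $\lambda/12$ channels follows $E^1$. The combined contribution of all excited channels is
$$\sum_{i>1}\frac{K_3^{(f\leftarrow i)}}{K_3^{(f\leftarrow1)}}=\Big(\frac52+\frac{3\sqrt3}\pi-\frac{1024}{25\pi^2}\Big)(ka)^2+O(k^{3-\epsilon}).\tag{18}$$
The constant in parentheses is about $3.87\times10^{-3}$.

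Despite their different exponents, all incident channels produce the same distribution of final states at threshold. Suppose that $a$, $a_\ell$ and the total threshold rate are nonzero. Then, for $i=(\lambda,\ell)$ and every $f$,
$$r_3^{(f\leftarrow i)}-r_3^{(f\leftarrow1)}=O(k^{3-\epsilon}).\tag{19}$$
The branching ratios themselves may vary at order $E$, but any such variation is common to all incident channels.

A stronger structure underlies Eq. (19). Let $\Sigma_1\ge\Sigma_2\ge\cdots$ be the singular values of the recombination block $S_{fi}$, with all continuum channels included. Then
$$\Sigma_n=O(k^{\lambda_n+2}),\qquad\lambda_n=0,4,6,8,10,12,12,14,\dots\tag{20}$$
These are Wigner's exponents. In particular, the block has rank one up to relative order $k^4$.

## IV. DOMINANT RECOMBINATION PATHWAYS

Estimate II with $\gamma=7/2$ gives $|\chi_f|\le Cm_{7/2}$. As $k\to0$, every local limit of $\chi_f$ is therefore a decaying solution of the zero-energy equation. Assumption 3 makes this solution unique. In Eq. (8) for $t_{f1}$, the region $R>1/k$ contributes $O(k^{1/2})$, and the rest converges by dominated convergence. This proves that $t_{f1}$ has a limit.

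### A. One $s$-wave collision

The lowest outgoing wave $g(R)$, after scattering once in the pair $\beta$, produces the wave
$$\psi_\beta=-\tilde a\Big[\frac g{x_\beta}+x_\beta\,g_1\Big],\qquad g_1=\frac{g'(R)}R.\tag{21}$$
For $x\neq0$, direct differentiation gives
$$(-\Delta+\kappa^2)\frac gx=\frac{2g_1}x,\qquad(-\Delta+\kappa^2)(xg_1)=-\frac{2g_1}x .$$
Hence $\psi_\beta$ is a free solution away from $x_\beta=0$.

To continue it into the range of the potential, let $\bar x$ be a smooth function of $\mathbf x$ that is radial and equals $x$ for $x>1$. Define
$$\Xi_\beta=[\phi_0(x_\beta)-1]\,g-\tilde a\,\bar x_\beta\,g_1,\qquad U=g+\sum_\beta\Xi_\beta,\tag{22}$$
and cut $U$ off smoothly inside $R=2$, so that it vanishes for $R<1$.

The residual $LU$ has two parts outside the cutoff region.

- The first is $(-\Delta+\kappa^2+w)(g+\Xi)$ for a single pair. Since $(-\Delta+\kappa^2+w)(\phi_0g)=-2x\phi_0'g_1$, Eq. (6) shows that its power-law tails in $x$ cancel. What remains is $O(m_6B)$.
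- The second consists of the terms $w(x_\alpha)\Xi_\beta$ with $\alpha\ne\beta$. They are $O(m_5B)$, because $x_\alpha+x_\beta\ge cR$.

Thus $|LU|\le Cm_5B$. Moreover $g'/g\to-\kappa$ at large $R$, so $T[U]=1-iak\sum_\beta\sin\omega_\beta$ exactly.

Now write $\chi_f=A_fU+u_f$, choosing $A_f$ so that $t_1[u_f]=0$. Then $A_f=t_{f1}[1+O(k)]$ is bounded. Estimate II with $\gamma=5-\epsilon$ applies to $u_f$. Estimate I, applied to the source $Lu_f-Wu_f$, then has no explicit terms and yields
$$|u_f|\le Cm_{5-\epsilon}\,(d^{-1}+k),\tag{23}$$
$$T[\chi_f]=A_f\Big[1-iak\sum_\beta\sin\omega_\beta\Big]+O(k^{2-\epsilon}).\tag{24}$$
Equation (24) is Gribov's formula [3], here with a uniform remainder.

The $s$-wave part of $Y_{\lambda0}$ in one pair is $2b_{\lambda0}\sin\nu\omega/(\nu\sin2\omega)$, and the measure is $(4/\pi)\sin^22\omega\,d\omega$. Therefore
$$\Big\langle Y_{\lambda0}\sum_\beta\sin\omega_\beta\Big\rangle=\frac{24\,b_{\lambda0}}{\pi\nu}\int_0^{\pi/2}\sin\nu\omega\,\sin2\omega\,\sin\omega\,d\omega=-C_{\lambda0},\tag{25}$$
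which proves Eq. (13).

By Parseval's identity, the constant in Eq. (18) is the variance of $\sum_\beta\sin\omega_\beta$. It follows from
$$\langle\sin\omega\rangle=\frac{32}{15\pi},\qquad\langle\sin^2\omega\rangle=\frac12,\qquad\langle\sin\omega_\alpha\sin\omega_\beta\rangle=\frac{\pi+3\sqrt3}{6\pi}\quad(\alpha\ne\beta).$$
For the last average, take $X$ to be a standard Gaussian vector. Two pair vectors then have correlation $1/2$ in magnitude, and the mean product of their lengths is $(8/\pi)\,{}_2F_1(-\frac12,-\frac12;\frac32;\frac14)=1+3\sqrt3/\pi$. Dividing by the mean of $R^2$, which is 6, gives the result.

### B. An $\ell$-wave collision and an $s$-wave collision

For $\ell\ge2$ the projection in Eq. (25) vanishes, so the pathway of Ref. [2] is closed. The incident atoms must first scatter in a wave $j\ge\ell$, which costs at least a factor $k^{2\ell+1}$. The lowest channel contains no such wave, so reaching it requires a further collision in another pair, at a cost $ak$. We now establish this pathway and its amplitude.

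Fix $i=(\lambda,\ell)$ with $\ell\geq2$. Let $\chi$ be a bounded linear combination of the $\chi_f$, with source $s$. Let $\Pi$ project onto angular momenta $\ge\ell$ of the pair (12). It commutes with $w$ and $G_0$ and acts at fixed $x$ and $\mathbf y$. It is bounded in the maximum norm, since it removes finitely many waves. Define
$$F=\Pi\,(\chi+G_0w\chi).$$

*Summing the interaction in one pair.* Write $\hat n=(\mathbf n_x,\mathbf n_y)$. Under the transform $\int d^3y\,e^{\kappa\mathbf n_y\cdot\mathbf y}$, the operator $G_0$ becomes $r(q)$, with kernel $e^{-q|\mathbf x-\mathbf x'|}/(4\pi|\mathbf x-\mathbf x'|)$ and $q=\kappa|\mathbf n_x|$. The transform of $w\chi$ is thus obtained from that of $\chi+G_0w\chi$ by applying the pair $t$-operator
$$\tau(q)=[1+w\,r(q)]^{-1}w .$$
By assumption 2 and the Fredholm alternative, $\tau$ is analytic near $q=0$. It maps functions of size $e^{\mu x}$ to functions of size $e^{-2\mu x}$, and its kernel is symmetric.

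The three pairs contribute equally to Eq. (8), and $\int\mathcal J_is\,dX=O(k^\lambda)$. Consequently
$$t_i[\chi]=-3\int\mathcal VF\,dX+O(k^\lambda),\qquad\mathcal V=\big\langle Y_i(\hat n)\,e^{\kappa\mathbf n_y\cdot\mathbf y}\,\tau(\kappa|\mathbf n_x|)\,e^{\kappa\mathbf n_x\cdot\mathbf x}\big\rangle .\tag{26}$$
Here $\Pi\mathcal V=\mathcal V$ has been used. The integrations may be interchanged because $\langle|e^{\kappa\mathbf n_y\cdot\mathbf y}|\rangle\le C\Theta_+(y)$.

*The factor $\mathcal V$.* Expand the three $\kappa$-dependent factors in $\mathcal V$ to orders $p_1,p_2,p_3$, in the order written. The harmonic $Y_i$ has only angular momenta $\ge\ell$ in both $\mathbf n_x$ and $\mathbf n_y$. A nonzero term therefore needs $p_1,p_3\ge\ell$. There are two cases.

- If $p_2$ is even, the term is a polynomial in $\hat n$. It vanishes on averaging unless $p_1+p_2+p_3\ge\lambda\ge6\ell$.
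- If $p_2$ is odd, then $p_2\ge2\ell+1$. Indeed, the coefficient of $q^{2j+1}$ in $r(q)$ is proportional to $|\mathbf x-\mathbf x'|^{2j}$, which has no waves above $j$.

In both cases the total order is at least $4\ell+1$.

The terms with $p_2=0$ and $p_3=\ell$ sum to $\tau(0)$ acting on the leading Taylor term of $\mathcal J_i$ in $\mathbf x$. By Eqs. (3) and (7), their sum is
$$\mathcal V_0=w\,\phi_\ell(x)P_\ell\;\frac{8\,b_{\lambda\ell}\,\mathsf I_\nu(\kappa y)}{\kappa^2y^{\ell+2}} .\tag{27}$$
All other terms have $p_2+p_3\ge\ell+1$. For $ky\le1$ we sum the series. For $ky>1$ we keep the first exponential unexpanded and use Taylor's remainder for the other two factors. This gives
$$|\mathcal V_0|+\rho\,|\mathcal V-\mathcal V_0|\le Ce^{-2\mu x}(k\rho)^{4\ell+1}\rho^{-\ell}\,\Theta_+ .\tag{28}$$
From here to the end of this subsection, the weights are evaluated at $y$.

*The factor $F$.* For $y\ge1$, consider the ball of radius $\rho/8$ centered at $(0,\mathbf y)$. The other two pairs are well separated there, so
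$$(-\Delta+\kappa^2)F=\Pi[s-(W-w)\chi]=O(e^{-cy}).$$
Up to an exponentially small correction, $F$ is thus a free solution in the ball.

Since $k\rho\le1$, the $j$th derivatives of a free solution in the half-size ball are bounded by $C\rho^{-j}$ times its mean modulus. If it contains only waves $\ge\ell$, its Taylor series in $\mathbf x$ begins at order $\ell$. Hence
$$\text{mean of }|F|\le Cm_\gamma\quad\Longrightarrow\quad|F|\le Ce^{\mu x}\rho^{-\ell}m_\gamma .\tag{29}$$
The factor $e^{\mu x}$ extends this bound to $x>\rho/16$, where the global bound $|F|\le Cm_{7/2}$ suffices.

Take $\chi=\chi_f$. The projector $\Pi$ annihilates $g$ and $\Xi_{12}$, so in the ball
$$F-A_f\Pi(\psi_{23}+\psi_{31})=\Pi u_f+G_0w\Pi\chi_f+O(e^{-cy}).$$
The source $w\Pi\chi_f$ is $O(m_{5-\epsilon}B)$. It has $J=0$ and pair waves $\ge\ell$, so it is orthogonal to all harmonics of degree below $2\ell$. By Eqs. (11) and (23), the right side is $O(m_{5-\epsilon}(d^{-1}+k))$. Its mean over the ball is $O(m_{6-\epsilon})$, and the argument of Eq. (29) applies to this difference.

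It remains to expand $\psi_{23}+\psi_{31}$, which is $O(m_5)$ in the ball. The pair distances are $x_\beta=|\sqrt3\,\mathbf y\pm\mathbf x|/2$. At order $x^\ell$, the coefficients of $(x/\sqrt3y)^\ell P_\ell$ in $1/x_\beta$ and $x_\beta$ are, respectively,
$$\frac2{\sqrt3\,y}\qquad\text{and}\qquad-\frac{\sqrt3\,y}{2(2\ell-1)} .$$
Insert these in Eq. (21), and use $4\mathsf K_2(z)/z=\mathsf K_3-\mathsf K_1$ and $(\mathsf K_2/z^2)'=-\mathsf K_3/z^2$. The result is
$$F=-\frac{A_f\,\tilde a\,\kappa^3\,x^\ell P_\ell}{8\pi^3\,3^{(\ell+1)/2}\,y^{\ell+2}}\left[\frac{2\ell+2}{2\ell-1}\mathsf K_3(\kappa y)-\mathsf K_1(\kappa y)\right]+O\big(e^{\mu x}\rho^{-\ell}m_{6-\epsilon}\big).\tag{30}$$
The explicit term is $O(x^\ell\rho^{-\ell}m_5)$.

*The amplitude.* Substitute Eqs. (27), (28) and (30) into Eq. (26). Every term containing a remainder is $O(k^{2\ell+3-\epsilon})$, by Eq. (10) with $n=4\ell+1$ and $\beta=2\ell+6-\epsilon$. The region $y<1$ contributes $O(k^{4\ell+1})$, both to the exact integral and to its leading term.

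In the leading term, Eq. (6) gives $4\pi[(2\ell+1)!!]^2\tilde a_\ell/(2\ell+1)$ for the $\mathbf x$ integral. The $y$ integral reduces, after rotating its contour, to
$$\int_0^\infty z^{-2\ell-2}\,\mathsf I_\nu(z)\,\mathsf K_j(z)\,dz=Q_j\qquad(j=1,3).\tag{31}$$
This is formula 6.576.5 of Ref. [13], evaluated with Gauss's sum for ${}_2F_1$ at unit argument. It converges because $\lambda>2\ell+2$.

Collecting the factors, and using $\tilde a\tilde a_\ell\kappa^{2\ell+2}=-aa_\ell k^{2\ell+2}$, we obtain
$$t_{fi}=-A_f\,C_{\lambda\ell}\,a\,a_\ell\,k^{2\ell+2}+O(k^{2\ell+3-\epsilon}).\tag{32}$$
This proves Eq. (14).

### C. Pathways that avoid the lowest channel

Let $\chi=\sum_fc_f\chi_f$, where $c$ is a unit vector with $\sum_fc_ft_{f1}=0$. No bosonic $J=0$ harmonic has $0<\lambda<4$. Estimate II therefore applies with $\gamma=8-\epsilon$ and gives $|\chi|\le Cm_{8-\epsilon}$. By Eq. (12), $t_i[\chi]=O(k^4)$ for every $i$.

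For $\ell\ge2$ a better bound holds. The source $w\Pi\chi$ has no multipoles below degree 4, so Eq. (11) gives $|F|\le Cm_{8-\epsilon}$. Equations (26), (28), (29) and (10) then give $t_i[\chi]=O(k^{2\ell+5-\epsilon})$.

Now consider the vector $\mathbf t_i=(t_{fi})_f$. Its distance from the complex line spanned by $\mathbf t_1$ is the maximum of $|t_i[\chi]|$ over the unit vectors $c$ just considered. By Eqs. (24) and (32), its length is of exact order $k$ for an excited channel with $\ell=0$, and $k^{2\ell+2}$ for $\ell\ge2$. In both cases the angle between $\mathbf t_i$ and that line is $O(k^{3-\epsilon})$. Branching ratios depend only on the direction of $\mathbf t_i$, so Eq. (19) follows.

More generally, require $t_i[\chi]=0$ for all $\lambda_i<\lambda_n$. These are at most $n-1$ linear conditions on $c$. Estimates II and I with $\gamma=\lambda_n+7/2$ give $T[\chi]=O(k^{\lambda_n})$, uniformly in direction. The min–max principle for singular values then proves Eq. (20).

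This last argument uses only the list of allowed degrees. Equation (20) therefore also holds in every other sector $J^\pi$, for bosons or fermions, with the degrees and assumption 3 taken in that sector.

## V. SUMMARY

The threshold law has been determined for every $J=0$ incident channel of three identical bosons. It is $E^0$ for the lowest channel, $E^1$ for excited channels containing an $s$-wave pair, and $E^{2\ell+2}$ for all others. The relative coefficients are explicit and nonzero. This confirms the law of Ref. [2] for the channels computed there and replaces it for most higher channels. The independence of the branching ratios from the incident channel holds throughout, with the error bound (19).

These results describe $k\to0$ at a fixed potential. The remainders are not uniform as $|a|\to\infty$, and van der Waals tails are not covered. Equations (19) and (20) are upper bounds, which a particular potential need not saturate.

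## APPENDIX A: PROOFS OF THE TWO ESTIMATES

Displacing $X$ by a distance $\xi$ changes any of the weights by at most a factor $C(1+\xi)^Ce^{k\xi}$. In the presence of a factor $e^{-\mu x}$, one may therefore replace $R$ by $y$ in the weights. We also use
$$\sup_{|\mathbf n|\le1}\int(1+\xi)^{-5/2}e^{-c(\xi-\mathbf n\cdot\boldsymbol\xi)}\,d^3\xi<\infty,\tag{A1}$$
which holds because the angular integral is $O(1/(1+\xi))$.

**Proof of Estimate I.** It suffices to treat one pair, so let $|\sigma|\le m_\gamma e^{-\mu x}$. The bound on $t_i$ follows from Eqs. (9) and (10).

We first show that
$$\int|g(Z)|\,\Theta_-(R')\,e^{-\mu x'}\,dX'\le C\,\Theta_-(R)\Big(\frac1{1+x}+k\Big),\qquad Z=|X-X'|.\tag{A2}$$
For $Z<1/k$, use $|g|\le CZ^{-4}$ and $\Theta_-(R')\le C\Theta_-(R)$. Integration over $\mathbf y'$ gives $C/|\mathbf x-\mathbf x'|$, which produces the first term.

For $Z>1/k$, use $|g|\le Ck^4\Theta_-(Z)$. Integrate over $\mathbf x'$ and rescale lengths by $k$. It remains to prove
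$$\int\Theta_-(Z)\,\Theta_-(y')\,d^3y'\le C\,\Theta_-(R),$$
now with $k=1$ and $X'=(0,\mathbf y')$. There are two regions.

- If $Z\ge R/2$, extract the factor $(1+Z)^{-5/2}$. The inequality $Z+y'-R\ge y'-\mathbf y\cdot\mathbf y'/R$ reduces the rest to Eq. (A1).
- If $Z<R/2$, both $y$ and $y'$ exceed $R/2$, so extract $(1+y')^{-5/2}$. Put $\boldsymbol\xi=\mathbf y-\mathbf y'$. The inequalities $Z\ge(x^2+y\xi)/R$ and $y'\ge\mathbf y\cdot\mathbf y'/R$ give $Z+y'-R\ge(\xi-\hat{\mathbf y}\cdot\boldsymbol\xi)/2$. Equation (A1) applies again.

This proves Eq. (A2).

Let $\Lambda$ be the smallest integer above $\gamma-3$, and put $\rho=\rho(R)$ with $R\geq1$. The remainder in Eq. (11) is the integral of $\sigma$ against
$$\Gamma(X,X')=g(Z)-\sum_{\lambda_i<\Lambda}\mathcal K_i(X)\mathcal J_i(X').$$
For $R'<\rho/4$, this kernel is a free solution in $X'$. It is bounded by $Cm_4(R)$ and vanishes to order $\Lambda$ at $X'=0$. Hence $|\Gamma|\le C(R'/\rho)^\Lambda m_4(R)$ for $R'<\rho/8$. That region contributes at most $Cm_4\rho^{3-\gamma}=Cm_\gamma/\rho$.

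For $R'\ge\rho/8$, treat the terms of $\Gamma$ separately. By Eq. (9), each multipole contributes at most $Cm_{\lambda_i+4}\,\rho^{\lambda_i+3-\gamma}=Cm_\gamma/\rho$. In the term $g(Z)$, use $m_\gamma(R')\le C\rho^{-\gamma}\Theta_-(R')$ and Eq. (A2). Since $1/\rho\le d^{-1}+k$, Eq. (11) follows.

Finally, divide Eq. (11) by $g$ and let $R\to\infty$ along a direction with all $\omega_\alpha\ne0$. Equation (A1) justifies the limit $u/g\to T[u]$ under the integral. This gives Eq. (12).

**Proof of Estimate II.** We use a compactness argument of the type familiar from elliptic theory [14]. Suppose first that $\sup|u|/m_\gamma$ is known to be finite for each $k$. If the estimate failed, there would be $k_n\to0$ and admissible functions $u_n$ with
$$\sup\frac{|u_n|}{m_\gamma}=1,\qquad\sup\frac{|Lu_n|}{m_\gamma B}\to0 .$$
Apply Estimate I to $u_n=G_0(Lu_n-Wu_n)$. The only explicit terms that can survive have $\lambda_i+4=\lceil\gamma\rceil$. With $\delta=\lceil\gamma\rceil-\gamma>0$, it follows that
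$$|u_n|\le Cm_\gamma\,(d^{-\delta}+k_n^\delta).\tag{A3}$$
Choose points $X_n$ where $|u_n|\ge m_\gamma/2$. By Eq. (A3), one pair distance stays bounded along a subsequence, say $x_n$.

If $X_n$ stays bounded, elliptic regularity gives a nonzero local limit of $u_n$. This limit solves $Lu=0$ at $k=0$ and is $O((1+R)^{-\gamma})$, contradicting assumption 3.

Otherwise, translate $u_n$ by $(0,\mathbf y_n)$ and divide by $m_\gamma(y_n)$. The weight becomes locally constant, and the other two pair potentials disappear. A subsequence converges to a nonzero function $u$ with
$$(h-\Delta_y)u=0,\qquad|u|\le C(1+x)^{-\delta}.$$
Take smooth compactly supported functions $\eta_1(\mathbf x)$ and $\eta_2(\mathbf p)$, with $\eta_2$ vanishing near $\mathbf p=0$. Since $h+p^2$ is invertible for $p>0$, we can test the equation against
$$\int e^{i\mathbf p\cdot\mathbf y}\,\eta_2(\mathbf p)\,(h+p^2)^{-1}\eta_1\,d^3p ,$$
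which decays rapidly in both variables. This shows that the Fourier transform of $u$ in $\mathbf y$ is supported at $\mathbf p=0$. Being bounded, $u$ is independent of $\mathbf y$. It is then a decaying solution of $hu=0$, contradicting assumption 2.

It remains to show that $\sup|u|/m_\gamma$ is finite for a bounded solution. Repeat the argument for $\gamma=7/2$, where no amplitude conditions arise, with the weight $m_{7/2}+\eta$ and $0<\eta\le k$. The supremum is now automatically finite. A source bounded by $\eta B$ produces a wave bounded by $C\eta/d$, so Eq. (A3) and both limiting arguments remain valid. The resulting constant is independent of $\eta$. Letting $\eta\to0$ gives $|u|\le Cm_{7/2}$. At fixed $k>0$ all the weights $m_\gamma$ are comparable, which completes the proof.
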